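\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\e{\mathbb E}
\def\p{\mathbb P}
\def\t{\mathbb T}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The optimal bias of the random walk on a Galton--Watson tree with leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} The speed of the $\lambda$-biased random walk on a Galton--Watson tree with leaves is expected to be unimodal in $\lambda$. We prove two parts of this conjecture. For every offspring distribution, the speed is unimodal between the critical bias $\lambda_c$ and $\sqrt{\lambda_c}$. If the extinction probability is at most $1/250$, however deep the traps are, the speed is unimodal over all outward biases and has a unique maximizer among all biases. The proof rests on second-order bounds for the conductance which hold on every leafless tree.
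\par}

\section{Introduction}

Consider a Galton--Watson tree $\t$ whose offspring variable $\nu$ has generating function $f$ and mean $m\in(1,\infty)$. Throughout, $\p(\nu=0)>0$. The extinction probability $q$ and the number $\lambda_c:=f'(q)$ then both lie in $(0,1)$. From a vertex with $k$ children, the $\lambda$-biased random walk $(X_n)$ jumps to the parent with probability $\lambda/(\lambda+k)$ and to each child with probability $1/(\lambda+k)$. The bias is outward if $\lambda<1$ and inward if $\lambda>1$.

On the event of survival, $|X_n|/n$ converges almost surely to a constant $\ell_\lambda$, which is positive exactly when $\lambda\in(\lambda_c,m)$ (Lyons, Pemantle and Peres \cite{LPP96}). A\"id\'ekon \cite[Theorem 1.1]{A} proved that on this interval
\begin{equation}\label{eq:A}
\ell_\lambda=\e\left[\frac{(\nu-\lambda)\beta_0}{\lambda-1+\sum_{i=0}^\nu\beta_i}\right]\Bigg/\,\e\left[\frac{(\nu+\lambda)\beta_0}{\lambda-1+\sum_{i=0}^\nu\beta_i}\right].
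\end{equation}
Here the $\beta_i$ are independent of each other and of $\nu$. Each is a copy of the conductance $\beta$, the quenched probability that the walk started at the root never visits an added parent of the root. The integrands vanish when $\beta_0=0$.

Lowering $\lambda$ pushes the walk away from the root, but also holds it longer in the finite subtrees. It is expected that this competition produces a single peak, so that $\lambda\mapsto\ell_\lambda$ is unimodal; see Ben Arous and Fribergh \cite[Section 3.2]{BF}. Formula (\ref{eq:A}) does not decide this, since the law of $\beta$ depends on $\lambda$ in an implicit way. Our first result holds for all offspring distributions.

\begin{theorem}\label{t:all}
The speed is real-analytic on $(\lambda_c,1)$, and each of its critical points in $(\lambda_c,\sqrt{\lambda_c}\,]$ is a non-degenerate local maximum. Consequently, there is $\bar\lambda\in(\lambda_c,\sqrt{\lambda_c}\,]$ such that $\ell_\lambda$ is strictly increasing on $(\lambda_c,\bar\lambda]$ and strictly decreasing on $[\bar\lambda,\sqrt{\lambda_c}\,]$.
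\end{theorem}

The interval $(\lambda_c,\sqrt{\lambda_c}\,]$ is the part of the ballistic regime where trapping is strongest: the central limit theorem of Bowditch \cite{B18} starts beyond $\sqrt{\lambda_c}$. Our second result shows that the optimal bias is unique when leaves are rare.

\begin{theorem}\label{t:rare}
Suppose that $q\le 1/250$. There is $\lambda_*\in(\lambda_c,1)$ such that $\ell_\lambda$ is strictly increasing on $(\lambda_c,\lambda_*]$ and strictly decreasing on $[\lambda_*,1]$, and
$$\sup_{1\le\lambda<m}\ell_\lambda<\ell_{\lambda_*}.$$
In particular, $\lambda_*$ is the unique maximizer of the speed.
\end{theorem}

The hypothesis does not limit the depth of the traps. For example, if $\nu$ takes the values $0,1,2$ with probabilities $p_0,p_1,p_2$, then $q=p_0/p_2$, while $\lambda_c=p_1+2p_0$ may be arbitrarily close to $1$. No moment beyond the mean is needed, and the constant $1/250$ is not optimized.

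These theorems fall short of the full conjecture. For a general offspring distribution, they say nothing about the shape of the speed beyond $\sqrt{\lambda_c}$. When $q\le1/250$, they do not exclude lower local maxima in $[1,m)$.

Earlier work on the shape of the speed mostly concerns trees without leaves, where Lyons, Pemantle and Peres \cite{LPP97} asked whether it is monotone. This was proved for strong outward bias by Ben Arous, Fribergh and Sidoravicius \cite{BFS}, and for $\lambda\le1/2$ by A\"id\'ekon \cite{Anote}. Song, Wang and Xiang \cite{SWX} obtained a range depending on the minimal degree, and Schwarzfischer \cite{S} treated all biases when $\nu\ge4$. The last three works differentiate the speed formula once. Unimodality asks for the sign of a second derivative. With leaves, an explicit speed is available on subcritical trees conditioned to survive \cite{B19}, and regularity in $\lambda$ is studied in \cite{BT}. The smoothness that we need is proved below.

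Our main tool is Lemma \ref{l:path}. On any leafless tree, the quantities which enter (\ref{eq:A}) are concave in $\log(1/\lambda)$, and they extend to functions of $\lambda$ with positive real part in the unit disc. Concavity bounds their second derivative from above, and the Herglotz representation bounds it from below. The use of such representations for effective conductances is classical in the theory of composite media \cite{GP}.

Section \ref{s:prel} expresses the speed in terms of the backbone. Section \ref{s:cond} contains the bounds on the conductance. In Section \ref{s:crit} we study the critical points of the speed and prove Theorem \ref{t:all}. Theorem \ref{t:rare} is proved in Section \ref{s:rare}.

\section{Preliminaries}\label{s:prel}

\subsection{The backbone}

On survival, the vertices with infinitely many descendants form a leafless Galton--Watson tree, the backbone \cite[Chapter I.12]{AN}. Let $\hat\nu$ be binomial with parameters $\nu$ and $1-q$. The offspring variable $N$ of the backbone has law $g_k:=\p(N=k)=\p(\hat\nu=k)/(1-q)$ for $k\ge1$, and $g_1=\lambda_c$. We set
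$$c:=\frac q{1-q},\qquad \mu:=\lambda_c,\qquad \varepsilon:=1-\mu,\qquad \delta:=1-\e\Big[\frac1N\Big],$$
$$\gamma:=\e\Big[\frac{N-1}{N+1}\Big],\qquad \omega:=\e\Big[\frac1{N+1}\Big]=\frac{1-\gamma}2,\qquad s:=\frac{2\gamma}{1+\gamma}.$$
Observe that $\varepsilon/2\le\delta\le\varepsilon$, $\gamma\le\varepsilon$, $s\le\min(1,2\varepsilon)$ and $\mu\le2\omega$. Moreover $1-s=\omega/(1-\omega)$, which gives
\begin{equation}\label{eq:s}
\sum_{k\ge1}\frac{g_k}{k+1}\big(k(1-s)-1\big)=0.
\end{equation}

The conductance of a tree is $S/(\lambda+S)$, where $S$ is the sum of the conductances of the subtrees rooted at the children of the root. The same recursion holds for the probability of reaching level $n$ before the parent, and these probabilities decrease to the conductance as $n\to\infty$; see \cite[Section 4.1]{A}. Finite subtrees have conductance zero. Hence, conditionally on survival, $\beta$ is the conductance $b$ of the backbone. Comparison with a half-line gives $b\ge1-\lambda$.

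\subsection{The speed in terms of the backbone}

Let $b_1,b_2,\dots$ be independent copies of $b$, and $S_k:=b_1+\dots+b_k$. For $\lambda\in(\mu,m)$, define
$$z_k:=\e\Big[\frac{S_k}{\lambda-1+S_k}\Big],\qquad Z:=\sum_{k\ge2}g_kz_k,$$
$$A:=\sum_{k\ge1}\frac{k\,g_k}{k+1}\,z_{k+1},\qquad B:=\sum_{k\ge1}\frac{g_k}{k+1}\,z_{k+1}.$$
We have $0<z_k\le2$ for $k\ge2$. The thinning and symmetrization in the next lemma are also used in \cite{BT}.

\begin{lemma}\label{l:speed}
For $\lambda\in(\mu,m)$, we have $z_1=Z/(\lambda-\mu)$, or equivalently $\lambda z_1=\sum_{k\ge1}g_kz_k$. Moreover,
\begin{equation}\label{eq:K}
\ell_\lambda=\frac{K-1}{K+1},\qquad\text{where}\quad K:=\frac{A+c\lambda z_1}{\lambda B+c\lambda z_1}.
\end{equation}
\end{lemma}

\begin{proof}
The recursion $b=S/(\lambda+S)$ reads $b/(\lambda-1+b)=\lambda^{-1}S/(\lambda-1+S)$. Let $L-1$ be the generation of the first backbone vertex with at least two children. Then $\p(L=n)=\varepsilon\mu^{n-1}$ for $n\ge1$, and $L$ is independent of the subtree rooted at that vertex. Iterating the recursion $L$ times gives
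$$z_1=\e[\lambda^{-L}]\,\frac Z\varepsilon=\frac Z{\lambda-\mu}.$$

Let $D:=\lambda-1+\sum_{i=0}^\nu\beta_i$, and realize $\hat\nu$ as the number of positive terms among $\beta_1,\dots,\beta_\nu$. By symmetry, given $\nu$, $\hat\nu=k$ and $\beta_0>0$, the mean of $\beta_0/D$ is $z_{k+1}/(k+1)$. Since $\p(\hat\nu=0)=q$, we get
$$\e[\beta_0/D]=(1-q)^2(B+cz_1).$$
The binomial law satisfies $\e[(\nu-k){\bf 1}_{\{\hat\nu=k\}}]=c(k+1)\p(\hat\nu=k+1)$ for $k\ge0$. Therefore
$$\e[\nu\beta_0/D]=(1-q)^2\Big(A+c\sum_{k\ge1}g_kz_k\Big)=(1-q)^2(A+c\lambda z_1).$$
Insert these two expressions in (\ref{eq:A}).
\end{proof}

Since the speed is positive, $K>1$, that is $A>\lambda B$.

\section{The conductance as a function of the bias}\label{s:cond}

Whenever $\lambda\in(0,1)$, we write $\lambda={\rm e}^{-x}$, and a prime denotes the derivative in $x$. We use the notation
$$\sigma:=\sinh x=\frac{1-\lambda^2}{2\lambda},\qquad t:=\tanh\frac x2=\frac{1-\lambda}{1+\lambda},\qquad v:=\frac\lambda{1-\lambda}.$$
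These are related by $\sigma=2t/(1-t^2)$ and $v=(1-t)/(2t)$.

\subsection{Bounds for a fixed tree}

\begin{lemma}\label{l:path}
Take $k\ge2$ locally finite leafless trees, let $S$ be the sum of their conductances, and put
$$h:=\frac{1-\lambda}{\lambda-1+S}.$$
Then $h$ extends analytically to $\{|\lambda|<1\}$, with non-negative real part and with value $1/(k-1)$ at $\lambda=0$. As a function of $x>0$, it is concave, and
\begin{equation}\label{eq:first}
0<h\le\frac1{k-1},\qquad 0\le h'\le\frac h\sigma,\qquad h'\le\frac1{4t}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $h$ follow from $k(1-\lambda)\le S\le k$. For the rest, we may replace each conductance by the probability of reaching level $n$ before the parent. Indeed, analytic functions on the disc with non-negative real part and a given value at $0$ form a normal family. By Vitali's theorem, the convergence as $n\to\infty$ is then locally uniform, together with all derivatives.

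At each vertex, let $\varphi$ be this probability divided by $1-\lambda$, and let $y:=1-1/\varphi$. At level $n$ we have $y=\lambda$. At a vertex of an earlier level, the recursion becomes
\begin{equation}\label{eq:y}
y=\lambda\Big(1-\frac1{\sum_i\varphi_i}\Big),
\end{equation}
where $i$ runs over the children. The map $\varphi\mapsto1-1/\varphi$ sends $\{{\rm Re}\,\varphi>1/2\}$ onto the unit disc, and this half-plane is stable under addition. By induction, $\varphi$ is analytic on the disc, ${\rm Re}\,\varphi>1/2$, and $\varphi=1$ at $\lambda=0$. Let $\Phi$ be the sum of the values of $\varphi$ at the $k$ roots. Then $h=1/(\Phi-1)$, which proves the first assertion.

Now take $\lambda\in(0,1)$ and write $y={\rm e}^{-\tau}$. Thus $\varphi=F(\tau)$, where $F(\tau):=1/(1-{\rm e}^{-\tau})$, and (\ref{eq:y}) reads
$$\tau=x+\Psi\big((\tau_i)_i\big),\qquad \Psi:=F^{-1}\Big(\sum_iF(\tau_i)\Big).$$
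The function $\Psi$ is positive and increasing in each variable. We check that it is concave, by the usual argument for quasi-arithmetic means \cite[Section 3.16]{HLP}. We have $\dot F=-F(F-1)$ and $\ddot F=F(F-1)(2F-1)$. Hence $\dot F^2/\ddot F=F(F-1)/(2F-1)$, and this is a superadditive function of $F>1$ because $(F-1)/(2F-1)$ is increasing. For any direction $\xi$, the Cauchy--Schwarz inequality gives
$$\dot F(\Psi)^2(\partial_\xi\Psi)^2=\Big(\sum_i\dot F(\tau_i)\xi_i\Big)^2\le\frac{\dot F(\Psi)^2}{\ddot F(\Psi)}\sum_i\ddot F(\tau_i)\xi_i^2 .$$
It follows that $\dot F(\Psi)\,\partial_\xi^2\Psi=\sum_i\ddot F(\tau_i)\xi_i^2-\ddot F(\Psi)(\partial_\xi\Psi)^2\ge0$. As $\dot F<0$, the function $\Psi$ is concave.

By induction, $\tau$ is concave in $x$ and $\tau\ge x$. In particular $0\le\tau'\le\tau/x$. Since $2\varphi-1=\coth(\tau/2)$,
$$h=2\Big(k-2+\sum_{i=1}^k\frac1{\tanh(\tau_i/2)}\Big)^{-1}.$$
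This is a concave increasing function of the concave functions $\tanh(\tau_i/2)$. Thus $h$ is concave, and $h'\ge0$.

Finally, $-\varphi'=\tau'/(4\sinh^2(\tau/2))$. Because $\tau\ge x$, the ratio $\tau/x$ is bounded both by $\sinh\tau/\sinh x$ and by $\sinh(\tau/2)/\sinh(x/2)$. Therefore
$$-\varphi'\le\frac{\varphi-1/2}\sigma\qquad\text{and}\qquad-\varphi'\le\frac{\sqrt{\varphi(\varphi-1)}}{2\sinh(x/2)}.$$
Sum over the $k$ roots and use $h'=-h^2\Phi'$. The first bound gives $h'\le h/\sigma$. For the second, $\sum_i\sqrt{\varphi_i(\varphi_i-1)}\le\sqrt{\Phi(\Phi-2)}=\sqrt{1-h^2}/h$, so that
$$h'\le\frac{h\sqrt{1-h^2}}{2\sinh(x/2)}\le\frac1{4t}.\qedhere$$
\end{proof}

\subsection{Bounds for the backbone}

For $k\ge2$ and $\lambda\in(0,1)$, let
$$h_k:=\e\Big[\frac{1-\lambda}{\lambda-1+S_k}\Big],\qquad\text{so that}\quad z_k=1+h_k.$$
The functions of Lemma \ref{l:path} are bounded in modulus by $(1+|\lambda|)/(1-|\lambda|)$. We may therefore differentiate under the expectation, and termwise in $A$, $B$ and $Z$. All the conclusions of Lemma \ref{l:path} hold for $h_k$, and $\ell_\lambda$ is real-analytic on $(\mu,1)$ by Lemma \ref{l:speed}.

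\begin{lemma}\label{l:second}
Let $k\ge2$, $h:=h_k$ and $p:=\sigma h'/h\in[0,1]$. Then
\begin{equation}\label{eq:second}
0\le-h''\le\frac h{\sigma^2}\,(1+p-2p^2)+th'.
\end{equation}
\end{lemma}

\begin{proof}
By the Herglotz representation theorem, there is a finite positive measure $\rho$ on the circle such that, for $\lambda\in(0,1)$,
$$h=\int P\,{\rm d}\rho,\qquad P:=\frac{1-\lambda^2}{1-2\lambda\cos\theta+\lambda^2}=\frac{\sinh x}{\cosh x-\cos\theta}.$$
With $C:=\coth x$, the kernel satisfies $P'=CP-P^2$ and $P''=P-3CP^2+2P^3$. Hence $\int P^2\,{\rm d}\rho=Ch-h'$. By the Cauchy--Schwarz inequality, $\int P^3\,{\rm d}\rho\ge(Ch-h')^2/h$. Thus
$$h''\ge h-3C(Ch-h')+\frac{2(Ch-h')^2}h=-\frac h{\sigma^2}-Ch'+\frac{2(h')^2}h .$$
Since $C=1/\sigma+t$, this is the upper bound in (\ref{eq:second}). The lower bound is concavity.
\end{proof}

The next lemma uses the branching property. Its constants do not deteriorate as $\lambda_c\to1$.

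\begin{lemma}\label{l:slope}
For all $k\ge2$ and $\lambda\in(0,1)$,
\begin{equation}\label{eq:slope}
h_k'\le\frac1{k\delta},\qquad sh_k'\le\frac34,\qquad sh_k\le\frac32\,t\le\frac34\,\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_k$ be the value of $\e[1/S_k]$ at $\lambda=1$. In Lemma \ref{l:path}, concavity shows that $h/x$ is non-increasing. Conductances decrease with $\lambda$, so the limit of $h/x$ as $x\downarrow0$ is at most the value of $1/S$ at $\lambda=1$. Hence $h_k'\le h_k/x\le\zeta_k$. Since $t'=t/\sigma$, the bound $h_k'\le h_k/\sigma$ shows that $h_k/t$ is non-increasing, and so $h_k\le2\zeta_kt$. As $\zeta_k\le\zeta_2$, it remains to prove that $\zeta_k\le1/(k\delta)$ and $s\zeta_2\le3/4$.

Take $\lambda=1$ and $r:=1/b$. The recursion gives
$$r=1+\Big(\sum_{i=1}^N\frac1{r_i}\Big)^{-1}\le1+\frac1{N^2}\sum_{i=1}^Nr_i.$$
Applying this to the trees cut at level $n$ and letting $n\to\infty$, we get $\e[r]\le1/\delta$. The same comparison of harmonic and arithmetic means gives $\zeta_k\le\e[r]/k\le1/(k\delta)$.

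With $L$ as in the proof of Lemma \ref{l:speed}, write $r=L+R$. Then $R$ is independent of $L$, and $\e[R]\le1/\delta-1/\varepsilon$. For two independent copies, the concavity of $(r_1,r_2)\mapsto r_1r_2/(r_1+r_2)$ gives
$$\frac{r_1r_2}{r_1+r_2}\le\frac{L_1L_2}{L_1+L_2}+\frac{L_2^2R_1+L_1^2R_2}{(L_1+L_2)^2}.$$
Given $L_1+L_2=n$, the variable $L_1$ is uniform on $\{1,\dots,n-1\}$. The conditional mean of $L_1L_2/n$ is then $(n+1)/6$, and that of $L_1^2/n^2$ is at most $1/3$. Consequently,
$$\zeta_2\le\frac16+\frac2{3\delta}-\frac1{3\varepsilon}.$$
For $k\ge2$ we have $(k-1)/(k+1)\le1-4/(3k)$, whence $\gamma\le(4\delta-\varepsilon)/3$. It follows that
$$2\gamma\Big(\frac2{3\delta}-\frac1{3\varepsilon}\Big)\le\frac29\Big(9-\frac{4\delta}\varepsilon-\frac{2\varepsilon}\delta\Big)\le\frac29\,(9-4\sqrt2)<\frac34 .$$
Thus $s\zeta_2\le(3/4+\gamma/3)/(1+\gamma)\le3/4$.
\end{proof}

\subsection{Two differential inequalities}

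From now on, $\Theta:=7v/5$.

\begin{lemma}\label{l:two}
For $k\ge2$ and $\lambda\in(0,1)$, the function $h:=h_k$ satisfies
\begin{align}
&h''+\tfrac35v\,h'+2v\big(1+\tfrac35v\big)h\ge0,\label{eq:I}\\
&-sh''+(2+\Theta s)h'<(1+\Theta)(1+h).\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Let $p$ be as in Lemma \ref{l:second}, and $w:=(1-p-2p^2)/2$. Multiply the left-hand side of (\ref{eq:I}) by $\sigma t/h$. We use (\ref{eq:second}) together with $t/\sigma=(1-t^2)/2$, $vt=(1-t)/2$ and $v\sigma=1/(1+t)$. The result is at least
$$-p-(1-t^2)w+0.3(1-t)p+\frac{0.6+1.4t}{1+t}.$$
The last fraction is at least $0.6+0.4t$. The expression is therefore at least
$$t\big(1-p-(1-t)w\big)+(1-t)(0.6-0.7p-w).$$
The first term is non-negative because $w\le(1-p)/2$. The second equals $(1-t)(p^2-0.2p+0.1)$, which is positive. This proves (\ref{eq:I}).

For (\ref{eq:II}), put $D:=t(1+\Theta)=0.7+0.3t$, and note that $t^2+t\Theta\le D$. By (\ref{eq:second}) and the bound $sh\le3\sigma/4$,
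$$t(-sh''+\Theta sh')\le\tfrac38(1+p-2p^2)+\tfrac34Dp .$$
Next, $2th'=(1-t^2)ph\le ph$, and $2th'\le1/2$ by (\ref{eq:first}). Hence
$$2th'-Dh\le\tfrac12(1-0.7/p)_+,$$
where the right-hand side is read as $0$ when $p=0$. Since $D\ge0.7$ and $1-3p/4>0$, it is enough to show that
$$\tfrac38(1+p-2p^2)+0.525p+\tfrac12(1-0.7/p)_+<0.7 .$$
If $p\le0.7$, the left-hand side is $0.375+0.9p-0.75p^2\le0.645$. If $p>0.7$, the inequality $1/p\ge2-p$ bounds it by $0.175+1.25p-0.75p^2<0.696$.
\end{proof}

\section{Critical points of the speed}\label{s:crit}

Let $\lambda\in(\mu,1)$. We introduce
$$u:=\frac\mu{\lambda-\mu},\qquad H:=\sum_{k\ge2}g_kh_k=Z-\varepsilon .$$
Then $\lambda z_1=(1+u)Z$ and $u'=u(1+u)$. Note that $u\ge v$ if and only if $\lambda\le\sqrt\mu$. Summing (\ref{eq:I}) against $g_k$ gives
\begin{equation}\label{eq:Z}
Z''+\tfrac35v\,Z'+2v\big(1+\tfrac35v\big)H\ge0 .
\end{equation}
For a sequence $(a_k)_{k\ge2}$, we write
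$$\langle a\rangle:=\sum_{k\ge1}\frac{g_k}{k+1}\,a_{k+1}.$$
For instance, $\langle1\rangle=\omega$ and $\langle z\rangle=B$.

\begin{proposition}\label{p:crit}
Let $\lambda\in(\mu,1)$ be a critical point of the speed.
\begin{itemize}
\item[(i)] We have
$$c\,(1+u)\min\Big(\frac1\lambda,\frac1v+s\Big)(Z'+uZ)\ge\omega\Big(1-\frac{3\lambda}4\Big).$$
\item[(ii)] The point $\lambda$ is a non-degenerate local maximum as soon as
\begin{equation}\label{eq:C}
Z''+(2u-\Theta)Z'+u(2u+1-\Theta)Z\ge0 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa>1$ be the value of $K$ at the critical point. Keeping $\kappa$ fixed, consider the function
$$G:=\frac A\kappa-\lambda B-c\Big(1-\frac1\kappa\Big)(1+u)Z=\frac{\lambda(B+cz_1)}\kappa\,(K-\kappa).$$
At the critical point $G=G'=0$, and by (\ref{eq:K}) the second derivative of the speed has the sign of $G''$. All quantities below are evaluated at this point.

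Put $M:=\kappa\lambda$. From $G=0$ we get $A>MB$. The sequence $(z_k)$ is non-increasing because $\lambda<1$, so (\ref{eq:s}) gives $(1-s)A\le B$. Hence $1/M>1-s$, and
\begin{equation}\label{eq:M}
\frac kM-1\ge-s\qquad\text{for all }k\ge1 .
\end{equation}
Let $d:=c(1-1/\kappa)(1+u)/\lambda>0$. Since $1-1/\kappa=1-\lambda/M\le\min(1,1-\lambda+\lambda s)$,
\begin{equation}\label{eq:d}
d\le c\,(1+u)\min\Big(\frac1\lambda,\frac1v+s\Big).
\end{equation}
Differentiating $G$ with $\lambda'=-\lambda$ and $u'=u(1+u)$, we find
\begin{align*}
\frac{G'}\lambda&=\sum_{k\ge1}\frac{g_k}{k+1}\Big(\frac kM-1\Big)h_{k+1}'+\langle z\rangle-d\,(Z'+uZ),\\
\frac{G''}\lambda&=\sum_{k\ge1}\frac{g_k}{k+1}\Big(\frac kM-1\Big)h_{k+1}''+\langle2h'-z\rangle-d\,\big(Z''+2uZ'+u(2u+1)Z\big).
\end{align*}
As $G'=0$ and $h_k'\ge0$, inequality (\ref{eq:M}) gives
\begin{equation}\label{eq:crit}
d\,(Z'+uZ)\ge\langle z-sh'\rangle .
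\end{equation}
We have $h_k\ge\sigma h_k'\ge(1-\lambda)h_k'$, and $s-(1-\lambda)\le\lambda s$. Therefore
$$z_k-sh_k'\ge1-\lambda sh_k'\ge1-\frac{3\lambda}4$$
by (\ref{eq:slope}). Together with (\ref{eq:d}) and (\ref{eq:crit}), this proves (i).

Assume now (\ref{eq:C}). The last term of $G''/\lambda$ is then at most $-\Theta d\,(Z'+uZ)$. Using (\ref{eq:M}), $h_k''\le0$ and (\ref{eq:crit}), we obtain
$$\frac{G''}\lambda\le\big\langle-sh''+2h'-z-\Theta(z-sh')\big\rangle .$$
The right-hand side is negative by (\ref{eq:II}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Analyticity was established in Section \ref{s:cond}. Let $\lambda\in(\mu,\sqrt\mu\,]$, so that $u\ge v$. The left-hand side of (\ref{eq:C}) is at least
$$Z''+\tfrac35v\,Z'+v\big(1+\tfrac35v\big)Z.$$
Since $h_k\le1$, we have $Z\ge2H$, and this expression is non-negative by (\ref{eq:Z}). By Proposition \ref{p:crit} (ii), every critical point in $(\mu,\sqrt\mu\,]$ is a non-degenerate local maximum.

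There is at most one such point, since two of them would be separated by a local minimum. As $\lambda\downarrow\mu$, we have $z_1\ge\varepsilon/(\lambda-\mu)\to\infty$ while $A$ and $B$ stay bounded, so $\ell_\lambda\to0$. The speed is positive, hence it is increasing at first. We take for $\bar\lambda$ the critical point if there is one, and $\sqrt\mu$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{t:rare}}\label{s:rare}

In this section $q\le1/250$, so that $c\le1/249$. We will use the following consequences of (\ref{eq:first}), valid for $\lambda<1$:
\begin{equation}\label{eq:H}
Z\le2\varepsilon,\qquad H\le\sum_{k\ge2}\frac{g_k}{k-1}\le3\Big(\omega-\frac\mu2\Big).
\end{equation}

\subsection{Outward bias}

\begin{lemma}\label{l:out}
Every critical point of the speed in $(\mu,1)$ is a non-degenerate local maximum.
\end{lemma}

\begin{proof}
By Theorem \ref{t:all}, we only need to consider a critical point $\lambda>\sqrt\mu$, at which $u<v$.

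We first rule out $\lambda\ge1/3$. We have $(1+u)/v<1/\lambda$ and
$$\varepsilon(1+u)=\lambda+(1-\lambda)(1+u)<1+\lambda.$$
With $s\le2\varepsilon$, $u=\mu(1+u)/\lambda$ and (\ref{eq:H}), this yields
$$(1+u)\Big(\frac1v+s\Big)\le\frac1\lambda+2+2\lambda,\qquad uZ\le\frac{2\mu(1+\lambda)}\lambda .$$
By (\ref{eq:slope}) and $\delta\ge\varepsilon/2$, we have $Z'\le(2/\varepsilon)\sum_{k\ge2}g_k/k$. Hence $Z'\le1$ and $\varepsilon Z'\le3(\omega-\mu/2)$. Adding $\varepsilon Z'$ and $\mu Z'$ gives $Z'\le3\omega-\mu/2$. Since $\mu\le2\omega$, we get $Z'+uZ\le\omega(6+4/\lambda)$. Proposition \ref{p:crit} (i) then implies
$$20+12\lambda+\frac{14}\lambda+\frac4{\lambda^2}\ge249\Big(1-\frac{3\lambda}4\Big).$$
The left-hand side is convex, and it equals $102$ at $\lambda=1/3$ and $50$ at $\lambda=1$. The right-hand side is affine, and it exceeds $186$ and $62$ at these two points. This is a contradiction.

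Thus $\lambda<1/3$, which means $v<1/2$. By (\ref{eq:first}), $Z'\le H/\sigma\le2vH$. If we had $uZ\le16vH$, then Proposition \ref{p:crit} (i) and $v/\lambda=1+v$ would give
$$\frac34\,\omega\le18c\,(1+v)^2H\le122\,c\,\omega<\frac12\,\omega,$$
which is absurd. Hence $uZ>16vH$. Since $\Theta<0.7$, inequality (\ref{eq:Z}) shows that the left-hand side of (\ref{eq:C}) is at least
$$Z''-1.4\,vZ'+0.3\,uZ\ \ge\ -2vZ'-2.6\,vH+0.3\,uZ\ \ge\ -4.6\,vH+4.8\,vH\ \ge\ 0 .$$
We conclude by Proposition \ref{p:crit} (ii).
\end{proof}

\subsection{Inward bias}

Write $\ell_\lambda=1/(1+2R_\lambda)$. By Lemma \ref{l:speed},
\begin{equation}\label{eq:R}
R_\lambda=\frac{\lambda B+c\lambda z_1}{A-\lambda B}=c+\frac{(1+c)\lambda B+c(\lambda z_1-A)}{A-\lambda B}.
\end{equation}
Put $R_*:=c+(1+c)\omega/\gamma$. The next lemma holds for every value of $q$.

\begin{lemma}\label{l:in}
For all $\lambda\in[1,m)$, we have $R_\lambda\ge R_*$.
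\end{lemma}

\begin{proof}
The sequence $z_k/k=\e[b_1/(\lambda-1+S_k)]$ is non-increasing, so that $A\le\sum_kg_kz_k=\lambda z_1$. By (\ref{eq:R}), it suffices to show that
\begin{equation}\label{eq:goal}
\frac{\lambda B}{A-\lambda B}\ge\frac\omega\gamma .
\end{equation}
At $\lambda=1$, all the $z_k$ equal $1$ and (\ref{eq:goal}) is an equality. Suppose that $a:=\lambda-1>0$. Let $V$ be an independent standard exponential variable, and $Y:=\e[\exp(-Vb/a)\mid V]$. Then
$$1-z_k=\e\Big[\frac a{a+S_k}\Big]=\e[Y^k].$$
With $\pi_i:=a/(a+b_i)$, we have $a/(a+S_2)=\pi_1\pi_2/(\pi_1+\pi_2-\pi_1\pi_2)$. This is concave in each variable separately. Two applications of Jensen's inequality give $1-z_2\le(1-z_1)/(1+z_1)$, and hence
$$\frac{\e[Y^2]}{\e[Y]}\le\frac1{1+z_1}\le\frac{z_2}{2z_1}.$$
Under the measure $Y\,{\rm d}\p/\e[Y]$, the variables $Y$ and $1-Y^{k-1}$ are negatively correlated. Therefore, for $k\ge1$,
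$$z_{k+1}-z_2=\e\big[Y^2(1-Y^{k-1})\big]\le\frac{\e[Y^2]}{\e[Y]}\,\e\big[Y(1-Y^{k-1})\big]\le\frac{z_2}{2z_1}\,(z_k-z_1).$$
Multiply by $g_k(k-1)/(k+1)$ and sum. Since $z_k\ge z_1$ and $\sum_kg_k(z_k-z_1)=az_1$, we get $A-B\le z_2(\gamma+a/2)$. Moreover $B\ge\omega z_2$. Thus
$$A-\lambda B\le z_2\Big(\gamma+\frac a2-a\omega\Big)=z_2\,\gamma\,\frac{\lambda+1}2\le z_2\,\gamma\lambda,$$
and (\ref{eq:goal}) follows.
\end{proof}

\subsection{End of the proof}

We show that $R_\lambda<R_*$ at the point $\lambda:=(1+\mu)/2$. By (\ref{eq:R}) and $\omega+\gamma=1-\omega$, this amounts to
\begin{equation}\label{eq:last}
q\gamma\,(\lambda z_1-A)<\omega A-(1-\omega)\lambda B .
\end{equation}
The right-hand side equals $(1-\omega)\big((1-s)A-\lambda B\big)$. By (\ref{eq:s}) and (\ref{eq:slope}),
\begin{align*}
(1-s)A-\lambda B&\ge\big\langle(1-\lambda)(1+h)-sh\big\rangle\ge\langle1-\lambda-\lambda sh\rangle\\
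&\ge\omega(1-\lambda)\Big(1-\frac{3\lambda}{2(1+\lambda)}\Big)\ge\frac{\omega(1-\lambda)}4 .
\end{align*}
Since $1-\omega\ge1/2$ and $1-\lambda=\varepsilon/2$, the right-hand side of (\ref{eq:last}) is at least $\omega\varepsilon/16$.

On the other hand, $u=2\mu/\varepsilon$, so $uZ\le4\mu$. Also $A\ge1-\omega$. With (\ref{eq:H}), we get
$$\lambda z_1-A\le\varepsilon+H+4\mu-(1-\omega)\le4\omega+\tfrac32\mu\le7\omega .$$
The left-hand side of (\ref{eq:last}) is thus at most $7q\omega\varepsilon<\omega\varepsilon/16$. This proves (\ref{eq:last}), and Lemma \ref{l:in} gives
\begin{equation}\label{eq:win}
\ell_{(1+\mu)/2}>\frac1{1+2R_*}\ge\sup_{1\le\lambda<m}\ell_\lambda .
\end{equation}

By (\ref{eq:slope}), $h_k\to0$ uniformly in $k$ as $\lambda\uparrow1$. Hence the speed is continuous on $(\mu,1]$, and we saw that it tends to $0$ as $\lambda\downarrow\mu$. By (\ref{eq:win}), its maximum over $(\mu,1]$ is attained at some $\lambda_*\in(\mu,1)$, and this maximum exceeds $\sup_{1\le\lambda<m}\ell_\lambda$. By Lemma \ref{l:out}, $\lambda_*$ is the only critical point in $(\mu,1)$. The speed is therefore strictly increasing on $(\mu,\lambda_*]$ and strictly decreasing on $[\lambda_*,1]$. \hfill$\Box$

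\end{document}
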